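\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\negl}{O(T^{-\infty})}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{tthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\begin{document}

\begin{abstract}
We study the asymmetric simple exclusion process (ASEP) on $\Z$ whose drift is an arbitrary function of time and may change sign. We determine its fluctuation exponents for every such drift. If the integrated drift has large-scale H\"older exponent $H$, then the stationary current along a characteristic, maximized over starting times, has fluctuation exponent $\beta=\max\{1/4,H/3\}$, and the second class particle has exponent $2\beta$. The Edwards--Wilkinson and KPZ values are therefore the endpoints of a continuous family, with a transition at $H=3/4$. The result follows from bounds, uniform in the drift, in terms of the $4/3$-variation of its integral. The upper bound also holds for flat deterministic initial data, and we show that the two height functions which meet at a shock decouple.
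\end{abstract}

\title{Fluctuation exponents of ASEP with an arbitrary time-dependent drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\lambda:[0,\infty)\to[-1,1]$ be measurable. In ASEP with drift $\lambda$, every site of $\Z$ holds at most one particle. At time $u$ a particle tries to step right at rate $p(u)=(1+\lambda(u))/2$ and left at rate $q(u)=1-p(u)$, and steps onto occupied sites are cancelled. We write $\eta_u\in\{0,1\}^{\Z}$ for the configuration. The height function satisfies $h_u(x-1)-h_u(x)=\eta_u(x)$; it goes up by one at $x$ when a particle jumps from $x$ to $x+1$, and down by one at the reverse jump. For every $\lambda$, the Bernoulli product measure $\nu_\rho$ is invariant.

Formally, the macroscopic density solves
\begin{equation*}
\dx\varrho+\partial_x\big(\varrho(1-\varrho)\big)\,\dx\Lambda(t)=0,\qquad \Lambda(t)=\int_0^t\lambda(u)\,\dx u .
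\end{equation*}
This is a conservation law driven by the signal $\Lambda$, of the kind studied in \cite{LPS,GGLS}. Each change of sign of $\lambda$ exchanges the roles of shocks and rarefaction fans. Our question is how large the fluctuations of the particle system are.

For constant $\lambda\neq0$ this is well understood. Bal\'azs and Sepp\"al\"ainen \cite{BS} proved that the current along a characteristic and the second class particle fluctuate on the Kardar--Parisi--Zhang (KPZ) scales $t^{1/3}$ and $t^{2/3}$. The crossover from the Edwards--Wilkinson scales $t^{1/4}$ and $t^{1/2}$ at weak asymmetry was treated in \cite{BQS}. Limit laws were found in \cite{TW,Agg}, and convergence to the KPZ fixed point holds for general initial data \cite{ACH}. At shocks, product laws arise from the asymptotic independence of the two sides; see \cite{FN} for $\lambda=1$ and \cite{Nej} for a hard shock with $0<\lambda\le 1$.

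These methods do not survive a reversal of the drift. The exact formulas need a fixed ratio $q/p$. The couplings of \cite{BS,BKS} and the comparison with blocking measures in \cite{Nej} need a bias which always points the same way. Time-dependent growth has been studied in physics: see \cite{HAG} for a force varying as a power of time, \cite{BLR} for the KPZ equation with time-dependent coefficients, and \cite{RSFJ} for simulations of alternating growth and erosion. We know of no earlier rigorous determination of the exponents for a general drift of changing sign. That is the contribution of this paper.

Fix $\rho\in(0,1)$, put $\chi=\rho(1-\rho)$, and take $\eta_0\sim\nu_\rho$ and $h_0(0)=0$. Let $Q_{s,t}$ be the position at time $t$ of a second class particle placed at the origin at time $s$. The displacement of a characteristic and the current across it are
\begin{equation*}
m_{s,t}=(1-2\rho)(\Lambda(t)-\Lambda(s)),\qquad J_{s,t}=h_t(\lfloor m_{s,t}\rfloor)-h_s(0).
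\end{equation*}
Two quantities attached to $\Lambda$ enter our results.

\begin{defin}
The large-scale H\"older exponent of $\Lambda$ is
\begin{equation*}
H=\inf\Big\{\gamma\ge0:\ \sup_{s\ge0,\,t\ge1}t^{-\gamma}|\Lambda(s+t)-\Lambda(s)|<\infty\Big\}\in[0,1].
\end{equation*}
For $s\le t$ we set
\begin{equation*}
V(s,t)=t-s+\sup_{s=u_0<\dots<u_n=t}\ \sum_{i=1}^{n}|\Lambda(u_i)-\Lambda(u_{i-1})|^{4/3}.
\end{equation*}
\end{defin}

Our main result makes no assumption on $\lambda$.

\begin{tthm}\label{main}
Let $\beta=\max\{1/4,H/3\}$ and $k\ge1$. Let $\Delta(s,t)$ be any one of
\begin{equation*}
\Var J_{s,s+t},\qquad \E\Var(J_{s,s+t}\mid\eta_s),\qquad \big(\E|Q_{s,s+t}-m_{s,s+t}|^k\big)^{1/k}.
\end{equation*}
Then
\begin{equation}\label{exponent}
\limsup_{t\to\infty}\ \sup_{s\ge0}\ \frac{\log\Delta(s,t)}{\log t}=2\beta .
\end{equation}
If $H\le3/4$, or if $\max_{u\le t}|\Lambda(u)|=t^{H+o(1)}$, then moreover $\Delta(0,t)=t^{2\beta+o(1)}$.
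\end{tthm}

A periodic drift thus has $\beta=1/3$ if its mean is nonzero, however often it changes sign, and $\beta=1/4$ otherwise. All intermediate values occur. For $H\in(0,1)$ take the almost periodic drift of mean zero
\begin{equation*}
\lambda(u)=(1-2^{H-1})\sum_{j\ge0}2^{-j(1-H)}\cos(2^{-j}u).
\end{equation*}
Then $|\Lambda(s+t)-\Lambda(s)|\le Ct^H$ and $\Lambda(2^j\pi)=2^{jH}\Lambda(\pi)>0$. For $H>3/4$ this system is superdiffusive, with dynamical exponent $3/(2H)$ strictly between $3/2$ and $2$.

Theorem \ref{main} follows from bounds which are uniform in the drift.

\begin{tthm}\label{quant}
For all $\varepsilon,D>0$ there is $C=C(\rho,\varepsilon,D)$ such that for every $\lambda$ and $t\ge1$, with $V=V(0,t)$,
\begin{gather}
\Pb\big(|Q_{0,t}-m_{0,t}|>t^{\varepsilon}V^{1/2}\big)+\Pb\big(|J_{0,t}-\E J_{0,t}|>t^{\varepsilon}V^{1/4}\big)\le Ct^{-D},\label{tails}\\
\frac1C\Big(t^{1/2}+\frac{\max_{u\le t}\Lambda(u)^2}{t^{\varepsilon}V}\Big)\le\E\Var(J_{0,t}\mid\eta_0)\le\Var J_{0,t}\le Ct^{\varepsilon}V^{1/2}.\label{twosided}
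\end{gather}
If $\bar h$ starts from deterministic data with $\sup_x|\bar h_0(x)+\rho x|\le V^{1/4}$, then
\begin{equation}\label{flat}
\Pb\big(|\bar h_t(\lfloor m_{0,t}\rfloor)-\E J_{0,t}|>t^{\varepsilon}V^{1/4}\big)\le Ct^{-D}.
\end{equation}
\end{tthm}

The power $4/3$ has a simple meaning. The density on $n$ sites fluctuates by $n^{-1/2}$, so an increment $\delta\Lambda$ moves a characteristic by an extra $|\delta\Lambda|n^{-1/2}$. This equals $n$ when $n^2=|\delta\Lambda|^{4/3}$. The bound \eqref{tails} says that such squared displacements at worst add up.

Theorem \ref{quant} also applies to a frozen random drift. For independent symmetric signs on unit time intervals, $V=O(t\log t)$ almost surely, and the current exponent is $1/4$. Now let $\lambda(u)=\tanh G_{\lfloor u\rfloor}$, where $G$ is fractional Gaussian noise of Hurst index $\gamma\in(3/4,1)$. Gaussian concentration gives $V\le t^{4\gamma/3+o(1)}$, and $t^{-\gamma}\Lambda(t)$ has a nondegenerate normal limit \cite{Taq}. The exponent is then $\gamma/3$, in probability.

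Finally we turn to shocks. Let $h^-,h^+$ be stationary height functions of densities $0<\rho_-<\rho_+<1$, driven by the same clocks, and let $\F_0$ be generated by their initial data. As in \cite{Nej}, the ASEP started from the shock $\min\{h_0^-,h_0^+\}$ stays below $\min\{h_t^-,h_t^+\}$, with equality if $\lambda\equiv1$.

\begin{tthm}\label{shock}
Let $\gamma\in(1/2,1]$ and $t,C_0\ge1$. Suppose that for all $0\le s\le s'\le t$
\begin{equation*}
|\Lambda(s')-\Lambda(s)|\le C_0(1+s'-s)^{\gamma},\qquad \Lambda(t)-\Lambda(s)\ge C_0^{-1}(t-s)^{\gamma}-C_0 .
\end{equation*}
Then for all $\varepsilon>0$, $x\in\Z$ and $1$-Lipschitz functions $f,g$,
\begin{equation*}
\E\big|\Cov\big(f(h_t^-(x)),g(h_t^+(x))\mid\F_0\big)\big|\le C(\rho_\pm,\gamma,C_0,\varepsilon)\,t^{\varepsilon}.
\end{equation*}
\end{tthm}

By \eqref{twosided}, each of the two heights has mean conditional variance $t^{\max\{1/2,2\gamma/3\}+o(1)}$, so they decouple on their fluctuation scale.

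Three questions remain open. We do not identify limit laws. We do not estimate the gap between the true shock height and the minimum above. We also do not know whether $V^{1/2}$ is the true order of the variance when $V$ is much larger than $t+\max_{u\le t}|\Lambda(u)|^{4/3}$.

The proofs are self-contained. They use the variance identity \eqref{varid}, known for constant drift from \cite{FF,PS}. The replacement of the current by block averages of doubling length follows the second order Boltzmann--Gibbs principle of Gon\c{c}alves and Jara \cite{GJ}. There it is carried out under a time integral. Here Proposition \ref{rearr} carries it out at a single time, using only the monotonicity of height functions, which holds for either sign of $\lambda$. The integral against $\dx\Lambda$ can then be estimated by Young's argument \cite{You}.

\section{Preparatory results}

Each bond $(x,x+1)$ carries two Poisson clocks, of intensities $p(u)$ and $q(u)$. A ring of the first replaces $h(x)$ by $\min\{h(x-1),h(x+1)+1\}$, and a ring of the second replaces it by $\max\{h(x+1),h(x-1)-1\}$. Let $\F_u$ be generated by the initial data and the clocks up to time $u$. We use three standard facts.

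\emph{Monotonicity.} Common clocks preserve the orders $h\le h'$ and $\eta\le\eta'$. A single discrepancy stays single and moves as a second class particle. Hence
\begin{equation}\label{twopoint}
\Cov(\eta_t(y),\eta_s(x))=\chi\,\Pb(Q_{s,t}=y-x).
\end{equation}

\emph{Finite speed.} Every bond rings at total rate one. The probability that a chain of rings carries information from a given site over a distance $r\ge10T$ within time $T$ is at most $2e^{-r}$. This justifies all exchanges of sums and derivatives below.

\emph{Time reversal.} The adjoint $\mathcal L_u^*$ of the generator in $L^2(\nu_\rho)$ is obtained by exchanging $p$ and $q$. The reversed stationary process is therefore again an ASEP with time-dependent drift. By \eqref{twopoint}, its second class particle has displacement distributed as $-Q_{s,t}$.

For a function $U$ of the configuration, $\nabla_zU$ denotes its value with $\eta(z)=1$ minus its value with $\eta(z)=0$. If $U(\eta)=\E[h_t(x)-h_s(0)\mid\eta_s=\eta]$, then
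\begin{equation}\label{grad}
\nabla_zU=\Pb(\text{a discrepancy at $z$ ends to the right of $x$}\mid\eta)-\mathbf 1_{z>0}.
\end{equation}
So $\nabla_zU$ has a fixed sign and $|\nabla_zU|\le1$. The numbers $\pi_z=\E|\nabla_zU|$ satisfy
\begin{equation}\label{pi}
\begin{gathered}
\pi_z\le\Pb(|Q_{s,t}-x|\ge|z|),\qquad \sum_z\pi_z=\E|Q_{s,t}-x|,\\
\sum_z\pi_z(1-\pi_z)=\tfrac12\E|Q_{s,t}-Q'_{s,t}|=:n_{s,t},
\end{gathered}
\end{equation}
where $Q'_{s,t}$ is an independent copy of $Q_{s,t}$.

\begin{lem}\label{mart}
We have
\begin{equation}\label{qv}
\E\Var(h_t(x)\mid\F_0)\ge\chi\int_0^t\sum_z\Pb(Q_{u,t}=z)^2\,\dx u .
\end{equation}
Let $\hat h$ be another stationary height function, of any density, driven by the same clocks, with second class particle $\hat Q$. For $1$-Lipschitz $f,g$, which may depend on $\F_0$,
\begin{multline}\label{covbound}
\E\big|\Cov(f(h_t(x)),g(\hat h_t(y))\mid\F_0)\big|\\
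\le\int_0^t\sum_z\min\{\Pb(Q_{u,t}=x-z),\Pb(\hat Q_{u,t}=y-z)\}\,\dx u .
\end{multline}
\end{lem}

\begin{proof}
Let $\delta_{u,z}\in[0,1]$ be the increase of $\E[h_t(x)\mid h_u]$ caused by a jump from $z$ to $z+1$ at time $u$. It is a function of the occupation variables off $\{z,z+1\}$. With $U$ as in \eqref{grad} and $s=u$,
\begin{equation*}
\E\delta_{u,z}=\E\nabla_{z+1}U-\E\nabla_zU+\mathbf 1_{z=0}=\Pb(Q_{u,t}=x-z).
\end{equation*}
The martingale $\E[h_t(x)\mid\F_u]$ has mean quadratic variation $\chi\int_0^t\sum_z\E\delta_{u,z}^2\,\dx u$, and Jensen's inequality gives \eqref{qv}.

By monotonicity, a ring of the bond $(z,z+1)$ changes $\E[f(h_t(x))\mid\F_u]$ by at most $\delta_{u,z}$, and likewise for $g$ and $\hat h$. The left side of \eqref{covbound} is thus at most $\int_0^t\sum_z\E[\delta_{u,z}\hat\delta_{u,z}]\,\dx u$. Both factors lie in $[0,1]$, which gives the claim.
\end{proof}

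\begin{prop}\label{variances}
For $s<t$ and $x\in\Z$,
\begin{gather}
\Var(h_t(x)-h_s(0))=\chi\,\E|Q_{s,t}-x|,\label{varid}\\
\tfrac12\chi\,n_{s,t}\le\E\Var(h_t(x)-h_s(0)\mid\eta_s)\le\chi\,n_{s,t}.\label{quenched}
\end{gather}
Moreover $n_{s',t'}\le4n_{s,t}$ whenever $[s',t']\subset[s,t]$, and $n_{0,t}\ge c\,t^{1/2}$ for $t\ge1$, with an absolute constant $c>0$.
\end{prop}

\begin{proof}
Let $A_r=h_t(x+r)-h_s(r)$. These variables all have the same law, and
\begin{equation}\label{conserve}
A_0-A_r=\sum_{x<y\le x+r}\eta_t(y)-\sum_{0<y\le r}\eta_s(y).
\end{equation}
By \eqref{twopoint}, $\Var(A_0-A_r)=2\chi\,\E\min\{r,|Q_{s,t}-x|\}$. As $r\to\infty$, finite speed gives $\Cov(A_0,A_r)\to0$, and \eqref{varid} follows.

Let $a_j$ be the squared norm of the degree $j$ part of $U$ in the Fourier--Walsh expansion under $\nu_\rho$. Then $a_1=\chi\sum_z\pi_z^2$ and $\sum_jja_j=\chi\sum_z\E(\nabla_zU)^2\le\chi\sum_z\pi_z$. Therefore
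\begin{equation*}
\chi\sum_z\pi_z^2\le\Var U\le\frac12\Big(a_1+\sum_jja_j\Big)\le\frac\chi2\sum_z(\pi_z^2+\pi_z).
\end{equation*}
Subtracting from $\Var A_0=\chi\sum_z\pi_z$ gives \eqref{quenched}.

The middle term of \eqref{quenched} equals $\E\Var(h_t(x)\mid\F_s)$, which is nonincreasing in $s$. Hence $n_{s',t}\le2n_{s,t}$. The same statement for the reversed process gives $n_{s',t'}\le2n_{s',t}$.

By Markov's inequality, some set of at most $8n_{u,t}+1$ sites carries half of the law of $Q_{u,t}$. The integrand in \eqref{qv} is therefore at least $(4+64n_{0,t})^{-1}$. With \eqref{quenched} we obtain $n_{0,t}(4+64n_{0,t})\ge t$.
\end{proof}

From now on all times lie in $[0,T]$, with $T$ large. A quantity is \emph{negligible}, written $\negl$, if it is $O(T^{-D})$ for every $D$, uniformly in $\lambda$ and in the times and sites involved. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

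Fix a final time $t$. For $s\le t$ define
\begin{equation*}
K_s(f)=\sum_{y>0}\Cov(\eta_t(y),f(\eta_s)),\qquad F_s(x)=\Pb(x+Q_{s,t}>0),
\end{equation*}
and $S_s(x)=F_s(x+1)-F_s(x)=\Pb(Q_{s,t}=-x)$. By \eqref{twopoint}, $K_s(\eta(x))=\chi F_s(x)$. For an interval $B$, let $N_B$ be the number of particles in $B$, let $S_s(B)=\sum_{x\in B}S_s(x)$, and let $B^+$ be the concentric interval of triple length.

The next estimate is the key to the paper. Rearranging the particles in an interval of length $\ell$ changes the height there by about $\sqrt\ell$. We show that the effect at time $t$ is smaller by the factor $S_s(B^+)$.

\begin{prop}\label{rearr}
Let $\kappa=T^{\varepsilon}$ and let $B$ be an interval of $\ell$ sites, $\kappa^4\le\ell\le T^2$. Let $f$ depend only on the sites of $B$, with $\E[f\mid N_B]=0$. Suppose that $\|f\|_r\le C_rb$ for all $r<\infty$, where $b\le1$. Then
\begin{equation*}
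|K_s(f)|\le4\kappa^3b\sqrt\ell\,S_s(B^+)+\negl .
\end{equation*}
\end{prop}

\begin{proof}
For $\eta\in\{0,1\}^{B^+}$ put
\begin{equation*}
\Psi(\eta)=\sum_{y>0}\big(\E[\eta_t(y)\mid\eta_s=\eta\text{ on }B^+]-\rho\big).
\end{equation*}
Then $K_s(g)=\E[\Psi g]$ for all functions $g$ of the sites of $B^+$. By monotonicity, adding a particle increases $\Psi$ by a number in $[0,1]$, and so does moving a particle to the right. In particular $|\Psi|\le3\ell$. Also $\Psi(\xi)\le\Psi(\xi')$ if $\xi,\xi'$ have equally many particles and $\sum_{y>x}(\xi'-\xi)(y)\ge0$ for all $x$.

\emph{Step 1: raising the height on $B$.} Pair each site $i$ in the left third of $B^+$ with $i'=i+2\ell$. Obtain $\eta^\theta$ from $\eta\sim\nu_\rho$ as follows: in each pair in state $(1,0)$, move the particle to $i'$ independently with probability $\theta$. The law of $\eta^\theta$ has density $\prod_i(1+\theta(\eta(i')-\eta(i)))$. Let $Y_i$ be this product without its $i$th factor, and let $\Gamma_i\in[0,1]$ be the increase of $\Psi$ when pair $i$ changes from $(1,0)$ to $(0,1)$. Then
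\begin{equation*}
\frac{\dx}{\dx\theta}\E\Psi(\eta^\theta)=\chi\sum_i\E[Y_i\Gamma_i],\qquad \E\Gamma_i=F_s(i')-F_s(i)\le S_s(B^+).
\end{equation*}
For $\theta\le\theta_0=(\kappa\sqrt\ell)^{-1}$ we have $\E Y_i^2\le e$, and $Y_i\le e$ w.o.p.\ by Hoeffding's inequality. The derivative is thus at most $\ell S_s(B^+)+\negl$. Let $\eta^+=\eta^{\theta_0}$, and define $\eta^-$ in the same way with moves to the left. We obtain
\begin{equation}\label{raise}
\E[\Psi(\eta^+)-\Psi(\eta^-)]\le2\kappa^{-1}\sqrt\ell\,S_s(B^+)+\negl .
\end{equation}
Always $\Psi(\eta^-)\le\Psi(\eta)\le\Psi(\eta^+)$. The number of moved particles is binomial with mean $\chi\sqrt\ell/\kappa\ge\chi\kappa$, so w.o.p.\ it is at least $M=\chi\sqrt\ell/(2\kappa)$, for both signs. On this event,
\begin{equation}\label{sandwich}
\Psi(\eta^-)\le\Psi(\xi)\le\Psi(\eta^+)
\end{equation}
for every rearrangement $\xi$ of $\eta$ inside $B$ with $\max_x|\sum_{y>x}(\xi-\eta)(y)|\le M$.

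\emph{Step 2: a chain of small rearrangements.} Let $\tilde\eta$ be obtained from $\eta$ by a uniform permutation of $B$. List the sites with $(\eta,\tilde\eta)=(1,0)$ as $x_1,x_2,\dots$ and those with $(\eta,\tilde\eta)=(0,1)$ as $y_1,y_2,\dots$, in independent uniform orders. Put $w=\lceil\ell/\kappa^3\rceil$. Let $\xi_j$ be $\eta$ with the particles at $x_i$, $i\le jw$, moved to $y_i$. Then $\xi_0=\eta$ and $\xi_{\lceil\kappa^3\rceil}=\tilde\eta$.

Given $N_B$ and the sites outside $B$, the law of the sequence $(\xi_j)$ is invariant under permutations of $B$. So each $\xi_j$ has law $\nu_\rho$. Moreover $\xi_{j+1}-\xi_j$ has at most $w$ entries $+1$ and equally many entries $-1$, in uniform order. By Hoeffding's inequality for sampling without replacement, the probability that one of its partial sums exceeds $M$ in absolute value is at most $4we^{-M^2/(4w)}\le4we^{-\chi^2\kappa/32}$. We apply \eqref{raise} and \eqref{sandwich} to each $\xi_j$ and sum:
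\begin{equation*}
\E|\Psi(\eta)-\Psi(\tilde\eta)|\le4\kappa^2\sqrt\ell\,S_s(B^+)+\negl .
\end{equation*}
Since $\E[f\mid N_B]=0$, we have $K_s(f)=\E[(\Psi(\eta)-\Psi(\tilde\eta))f(\eta)]$. As $|f|\le\kappa b$ w.o.p., the proof is complete.
\end{proof}

\section{Time regularity and localization}

Let $v(u)=V(0,u)$. This function is strictly increasing. It is continuous, since $(v(u)-u)^{3/4}$ is $1$-Lipschitz by Minkowski's inequality. Concatenating partitions gives
\begin{equation}\label{control}
v(u')-v(u)\ge u'-u+|\Lambda(u')-\Lambda(u)|^{4/3},\qquad u\le u'.
\end{equation}
Put $\sigma_{s,t}=(1+v(t)-v(s))^{1/2}\le2T^{2/3}$. We say that $\mathcal P(a)$ holds if, for every $\varepsilon>0$,
\begin{equation*}
|Q_{s,t}-m_{s,t}|\le T^{a+\varepsilon}\sigma_{s,t}\quad\text{w.o.p., uniformly in $\lambda$ and }0\le s\le t\le T .
\end{equation*}
The second class particle jumps at rate at most $2$, and $1+t-s\le\sqrt{2T}\sigma_{s,t}$. So $\mathcal P(1/2)$ holds. The two propositions of this section show that $\mathcal P(a)$ implies $\mathcal P(a/4)$.

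Fix $a\in(0,1/2]$, $\delta\in(0,1/8)$, an integer $k\ge1$, and times $s_0<t$. Set
\begin{equation*}
L=\lceil T^{a/4+\delta}\sigma_{s_0,t}\rceil,\qquad \varphi(x)=(1+x^2/L^2)^k,\qquad \varphi_-(x)=(1+x^2/L^2)^{k-1},
\end{equation*}
and $\psi(x)=\varphi(x+1)-2\varphi(x)+\varphi(x-1)$. Then $2\le L\le T$ for large $T$, and
\begin{equation}\label{psi}
|\varphi''|+|\psi|+L|\psi'|\le CL^{-2}\varphi_- .
\end{equation}
Write $m_s=m_{s,t}$. We want to bound the finite quantity $Z=\sup_{s_0\le s\le t}Z_s$, where
\begin{equation*}
Z_s=\E\varphi(Q_{s,t}-m_s)=\sum_x\varphi(x+m_s)S_s(x).
\end{equation*}
The notation $A\prec A'$ means that $|A|\le C_\varepsilon T^\varepsilon A'+\negl$ for every $\varepsilon>0$. Constants may depend on $\rho,a,\delta,k$.

Let $\bar\eta=\eta-\rho$. For $\ell\ge2$, let $g_x^\ell$ be the average of $\bar\eta(i)\bar\eta(j)$ over the pairs $i\ne j$ in $\{x,\dots,x+\ell-1\}$. If $N$ is the number of particles in this block, then
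\begin{equation}\label{gl}
g_x^\ell=\frac{(N-\rho\ell)^2-(1-2\rho)(N-\rho\ell)-\chi\ell}{\ell(\ell-1)},\qquad \|g_x^\ell\|_r\le\frac{C_r}{\ell}.
\end{equation}
Define
\begin{equation*}
\cR^\ell(s)=\sum_x\psi(x+m_s)K_s(g_x^\ell),\qquad \cR=\cR^2 .
\end{equation*}
The function $g_x^\ell$ is uncorrelated with every $\eta(y)$. This has two consequences. First, $\cR(t)=0$. Second, conservation of particles gives $\sum_{y\in\Z}\Cov(\eta_t(y),g_x^\ell(\eta_s))=0$. Together with finite speed, this shows that $K_s(g_x^\ell)=O(e^{-c|x|})$ for $\ell\le L$ and $|x|>T^3/2$. The terms with $|x|>T^3$ are therefore negligible in all sums below, and we omit them.

\begin{prop}\label{regular}
If $\mathcal P(a)$ holds, then for $s_0\le s\le s'\le t$
\begin{equation*}
\cR(s)-\cR(s')\prec ZL^{-2}\,T^{a/2}\sigma_{s,s'}^{1/2}.
\end{equation*}
\end{prop}

\begin{proof}
Let $\kappa=T^\varepsilon$, with $\varepsilon>0$ arbitrarily small, and $2\le\ell\le L$. Suppose that $f_x$ depends on an interval $B_x\ni x$ of length at most $\kappa^6\ell$, that $\E[f_x\mid N_{B_x}]=0$, and that $\|f_x\|_r\le C_r/\ell$. Then for $u\in[s_0,t]$
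\begin{equation}\label{summed}
\sum_x\varphi(x+m_u)|K_u(f_x)|\le\kappa^{C}\sqrt\ell\,Z+\negl,
\end{equation}
with $C=C(k)$. To see this, enlarge $B_x$ to length at least $\kappa^4$, which keeps the conditional mean zero, and apply Proposition \ref{rearr}. Each site $y$ lies in $O(\kappa^6\ell)$ of the sets $B_x^+$, and for these $\varphi(x+m_u)\le C\kappa^{12k}\varphi(y+m_u)$.

\emph{Step 1: block averages.} For $\ell\le\ell'\le2\ell$, the difference $g_x^\ell-g_x^{\ell'}$ has zero mean given the number of particles in the larger block. We apply \eqref{summed} along a doubling sequence of lengths and get
\begin{equation}\label{blocks}
\sum_x\varphi(x+m_u)|K_u(g_x^2-g_x^\ell)|\prec\sqrt\ell\,Z,\qquad 2\le\ell\le L .
\end{equation}

\emph{Step 2: the largest scale.} Let $B=\{x,\dots,x+L-1\}$ and $N=N_B$. Write $g_x^L=G(N)$ and $\bar\Psi(N)=\E[\Psi\mid N]$, with $\Psi$ as in the proof of Proposition \ref{rearr} at time $u$. By monotonicity, both $\bar\Psi(N)$ and $N-\bar\Psi(N)$ are nondecreasing. If $N'$ is an independent copy of $N$, then \eqref{gl} gives $|G(N)-G(N')|\le\kappa L^{-3/2}|N-N'|$ w.o.p. Hence
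\begin{align*}
K_u(g_x^L)&=\tfrac12\E\big[(\bar\Psi(N)-\bar\Psi(N'))(G(N)-G(N'))\big]\\
&\prec L^{-3/2}\Cov(\bar\Psi(N),N)=\chi L^{-3/2}\sum_{i\in B}F_u(i).
\end{align*}
Since $\Cov(N,G(N))=0$, we may replace $\bar\Psi$ by $N-\bar\Psi$, and so $F_u$ by $1-F_u$. The better of the two bounds gives
\begin{equation*}
K_u(g_x^L)\prec L^{-1/2}\,\Pb\big(|Q_{u,t}-m_u|+L\ge|x+m_u|\big).
\end{equation*}
For real $y$, the sum of $\varphi_-(x+m_u)$ over $|x+m_u|\le|y|+L$ is at most $CL\varphi(y)$. Combining this with \eqref{blocks}, we find
\begin{equation}\label{top}
\sum_x\varphi_-(x+m_u)|K_u(g_x^\ell)|\prec\sqrt L\,Z,\qquad 2\le\ell\le L .
\end{equation}

Now take $\ell=\lceil T^a\sigma_{s,s'}\rceil+1$. If $\ell>L$, the proposition follows from \eqref{psi} and \eqref{top}. If $\ell\le L$, then by \eqref{psi} and \eqref{blocks} it suffices to show
\begin{equation}\label{goal}
\cR^\ell(s)-\cR^\ell(s')\prec ZL^{-2}\sqrt\ell .
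\end{equation}

\emph{Step 3: transport of a block average.} Let $d=\lfloor m_{s,s'}\rfloor$ and
\begin{equation*}
f(\eta)=\E[g_x^\ell(\eta_s)\mid\eta_{s'}=\eta]-g_{x+d}^\ell(\eta).
\end{equation*}
The Markov property gives $K_s(g_x^\ell)-K_{s'}(g_{x+d}^\ell)=K_{s'}(f)$, and $\|f\|_r\le2C_r/\ell$. We show that, up to a negligible error, $f$ is a function to which \eqref{summed} applies.

Let $B_1$ consist of the sites within distance $2\kappa\ell$ of $x+d$, and let $f_1$ be the conditional expectation of $f$ given these sites. A flip at $z\notin B_1$ affects $f$ only if the discrepancy of the reversed process reaches $\{x,\dots,x+\ell-1\}$ at time $s$. By the Efron--Stein inequality and $\mathcal P(a)$,
\begin{equation*}
\|f-f_1\|_2^2\le\sum_{z\notin B_1}\E(\nabla_zf)^2\le4\ell\,\Pb(|Q_{s,s'}-d|>\kappa\ell)=\negl .
\end{equation*}

Next let $B_3$ consist of the sites within distance $T^2$ of $x$. By finite speed, $f$ changes negligibly in the supremum norm if the reversed process is run on $B_3$ closed into a ring. The ring dynamics preserves the uniform measure for each number of particles, and $g_x^\ell$ and $g_{x+d}^\ell$ have the same mean under this measure. So $\E[f\mid N_{B_3}]$ is negligible, and hence so is $\|\E[f_1\mid N_{B_3}]\|_2$.

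We transfer this to a much shorter interval. Let $c_j$ be the sum of the degree $j$ coefficients of $f_1$ in the orthonormal Fourier--Walsh basis. Conditioning on $N_B$ symmetrizes over $B$, so for every interval $B\supset B_1$
\begin{equation*}
\|\E[f_1\mid N_B]\|_2^2=\sum_jc_j^2\binom{|B|}{j}^{-1}.
\end{equation*}
The choice $B=B_3$ shows that $c_j$ is negligible for each fixed $j$. Take $B_2\supset B_1$ of length $\lceil\kappa|B_1|\rceil$. Then $\binom{|B_2|}{j}\ge\kappa^j\binom{|B_1|}{j}$, so for $B=B_2$ the terms with $j>j_0$ sum to at most $\kappa^{-j_0}\|f_1\|_2^2$. As $j_0$ is arbitrary, $\|\E[f_1\mid N_{B_2}]\|_2$ is negligible.

Thus $f_2=f_1-\E[f_1\mid N_{B_2}]$ satisfies the hypotheses of \eqref{summed} at the site $x+d$, and $\|f-f_2\|_2$ is negligible. So is $K_{s'}(f-f_2)$: use the Cauchy--Schwarz inequality for the terms $y\le T^4$, and finite speed for the others. We conclude that
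\begin{equation*}
\sum_x\psi(x+m_s)\big(K_s(g_x^\ell)-K_{s'}(g_{x+d}^\ell)\big)\prec ZL^{-2}\sqrt\ell .
\end{equation*}
Finally $|m_s-d-m_{s'}|\le1$. By \eqref{psi} and \eqref{top}, replacing $\psi(x+m_s)$ by $\psi(x+d+m_{s'})$ in front of $K_{s'}(g^\ell_{x+d})$ costs $\prec ZL^{-5/2}$. This proves \eqref{goal}.
\end{proof}

\begin{prop}\label{local}
For every $\varepsilon>0$, uniformly in $\lambda$ and $0\le s\le t\le T$,
\begin{equation*}
|Q_{s,t}-m_{s,t}|\le T^\varepsilon(1+V(s,t))^{1/2}\quad\text{w.o.p.}
\end{equation*}
\end{prop}

\begin{proof}
Assume $\mathcal P(a)$. We first compute the evolution of $Z_s$. We have $-\partial_sK_s(f)=K_s(\mathcal L_s^*f)$ for almost every $s$, and $\mathcal L_s^*\eta(x)=j_{x-1}-j_x$, where up to an additive constant
\begin{equation*}
j_x=\hat q\,\bar\eta(x)-\hat p\,\bar\eta(x+1)+\lambda g_x^2,\qquad \hat p=p-\lambda\rho,\quad \hat q=q+\lambda\rho .
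\end{equation*}
Here $\hat p,\hat q\ge0$, $\hat p+\hat q=1$ and $\hat p-\hat q=-\partial_sm_s$. It follows that
\begin{equation*}
-\partial_sS_s(x)=\hat pS_s(x+1)+\hat qS_s(x-1)-S_s(x)-\frac{\lambda}{\chi}K_s\big(g_{x+1}^2-2g_x^2+g_{x-1}^2\big).
\end{equation*}
We sum against $\varphi(x+m_s)$. The first order term in the Taylor expansion of $\varphi$ cancels against the derivative of $m_s$. Since $Z_t=1$, \eqref{psi} gives
\begin{equation}\label{evolution}
Z_s\le1+C(t-s)ZL^{-2}+\frac1\chi\Big|\int_s^t\cR(u)\,\dx\Lambda(u)\Big| .
\end{equation}

Let $W=v(t)-v(s)\le\sigma_{s_0,t}^2$. For $j\ge0$, divide $[s,t]$ into $2^j$ intervals $[u,u']$ on each of which $v$ increases by $2^{-j}W$. Put
\begin{equation*}
I_j=\sum_{[u,u']}\cR(u')\big(\Lambda(u')-\Lambda(u)\big).
\end{equation*}
Then $I_0=0$. Let $j_*=O(\log T)$ be the first $j$ with $2^{-j}W\le1$. If $\bar u$ is the point at which $[u,u']$ is divided next, then
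\begin{equation*}
I_{j+1}-I_j=\sum_{[u,u']}\big(\cR(\bar u)-\cR(u')\big)\big(\Lambda(\bar u)-\Lambda(u)\big).
\end{equation*}
For $j<j_*$, Proposition \ref{regular} and \eqref{control} therefore give
\begin{equation*}
I_{j+1}-I_j\prec2^j\cdot ZL^{-2}T^{a/2}(2^{-j}W)^{1/4}\cdot(2^{-j}W)^{3/4}=ZL^{-2}T^{a/2}W .
\end{equation*}
On the intervals of level $j_*$, the oscillation of $\cR$ is $\prec ZL^{-2}T^{a/2}$. As $|\lambda|\le1$ and $t-s\le W$, the same bound holds for the difference between $I_{j_*}$ and the integral in \eqref{evolution}. By the choice of $L$ we have $L^{-2}T^{a/2}W\le T^{-2\delta}$. Taking the supremum over $s$ in \eqref{evolution}, we get
\begin{equation*}
Z\le1+CT^{-\delta}Z+\negl .
\end{equation*}
So $Z\le2$ for large $T$, and $\Pb(|Q_{s_0,t}-m_{s_0,t}|>T^\delta L)\le2T^{-2k\delta}$. Since $\delta$ and $k$ are arbitrary, $\mathcal P(a/4)$ holds.

Iterating from $a=1/2$ gives $\mathcal P(a)$ for all $a>0$, which is $\mathcal P(0)$. We apply it to the drift $\lambda(s+\cdot)$ on the interval $[0,t-s]$.
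\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{quant} and \ref{shock}}

\begin{proof}[Proof of Theorem \ref{quant}]
By increasing $C$ we may assume that $t$ is large. We take $T=t$ and $R=\lceil t^{\varepsilon/2}V^{1/2}\rceil$. Proposition \ref{local} gives the bound on $Q_{0,t}$ in \eqref{tails}. It also gives, for each $u\le t$,
\begin{equation}\label{window}
|Q_{0,u}-m_{0,u}|\le R/4\quad\text{and}\quad|Q_{u,t}-m_{u,t}|\le R/4\qquad\text{w.o.p.}
\end{equation}
Since $|Q_{0,t}|$ is dominated by a Poisson variable of mean $2t$, we get
\begin{equation}\label{moments}
\big(\E|Q_{0,t}-m_{0,t}|^k\big)^{1/k}\le C_{k,\varepsilon}\,t^\varepsilon V^{1/2}.
\end{equation}
With \eqref{varid}, this is the upper bound in \eqref{twosided}.

\emph{The lower bound.} The term $t^{1/2}$ comes from Proposition \ref{variances}. For the other term fix $u\le t$, and let $x=\lfloor m_{0,u}\rfloor$ and $U(\eta)=\E[h_u(x)\mid\eta_0=\eta]$. The mean of $U$ under $\nu_{\rho'}$ is $\rho'(1-\rho')\Lambda(u)-\rho'x$. We differentiate twice at $\rho'=\rho$:
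\begin{equation*}
\sum_{z\ne z'}c(z,z')=-2\Lambda(u),\qquad c(z,z')=\E\nabla_z\nabla_{z'}U=\chi^{-1}\Cov(\nabla_zU,\eta(z')).
\end{equation*}
We have $|c(z,z')|\le\chi^{-1}\min\{\pi_z,\pi_{z'}\}$. By \eqref{pi}, \eqref{window} and finite speed, the pairs with $\max\{|z|,|z'|\}>R$ contribute a negligible amount. Bessel's inequality gives $\chi\sum_{z'}c(z,z')^2\le\Var\nabla_zU\le\pi_z(1-\pi_z)$. By the Cauchy--Schwarz inequality,
\begin{equation*}
2|\Lambda(u)|\le(2R+1)(n_{0,u}/\chi)^{1/2}+\negl .
\end{equation*}
Since $n_{0,u}\le4n_{0,t}$, the claim follows from \eqref{quenched}.

\emph{Concentration of the current.} Let $x=\lfloor m_{0,t}\rfloor$, $J=J_{0,t}$ and $J'=h_t(x+R)-h_0(R)$. Then $J'$ has the law of $J$. By \eqref{conserve} and Hoeffding's inequality, $|J-J'|\le b:=t^{\varepsilon/2}\sqrt R$ w.o.p.

Let $f,g$ be indicators of half-lines, which are $1$-Lipschitz on $\Z$. We claim that $\Cov(f(J),g(J'))$ is negligible. The conditional covariance given $\eta_0$ has negligible mean, by \eqref{covbound} with $\hat h=h$ and \eqref{window}. It remains to treat $X=\E[f(J)\mid\eta_0]$ and $X'=\E[g(J')\mid\eta_0]$. A flip at $z$ changes $J$ with probability $\pi_z$ and $J'$ with probability $\pi_{z-R}$. The Fourier--Walsh expansion therefore gives
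\begin{equation*}
|\Cov(X,X')|\le\chi\sum_z\|\nabla_zX\|_2\|\nabla_zX'\|_2\le\sum_z(\pi_z\pi_{z-R})^{1/2}.
\end{equation*}
This is negligible by \eqref{pi}, \eqref{window} and finite speed, which proves the claim.

If $M$ is a median of $J$, we obtain
\begin{equation*}
\tfrac12\Pb(J>M+b)\le\Pb(J>M+b,\ J'\le M)+\negl=\negl,
\end{equation*}
and likewise for the lower tail. As $\Var J\le Ct$, also $|\E J-M|\le b+1$. This completes the proof of \eqref{tails}.

\emph{Deterministic data.} Run $\bar h$ and the stationary $h$ with the same clocks. Let $\mathcal E$ be the event that $h_0(y)\ge-\rho y$ for all $|y|\le20t$. It asks two independent centered random walks to stay nonnegative. A sequence of steps with nonnegative sum has a cyclic shift whose partial sums are all nonnegative, so $\Pb(\mathcal E)\ge ct^{-2}$. On $\mathcal E$, monotonicity and finite speed give $\bar h_t(x)\le J+\lceil V^{1/4}\rceil$, outside an event of negligible probability. Since $\bar h$ is independent of $\mathcal E$,
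\begin{equation*}
\Pb(\mathcal E)\,\Pb\big(\bar h_t(x)>\E J+t^\varepsilon V^{1/4}\big)\le\Pb\big(J>\E J+t^{\varepsilon/2}V^{1/4}\big)+\negl .
\end{equation*}
The right side is negligible by \eqref{tails}. The lower tail is symmetric, and \eqref{flat} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{quant} and \eqref{moments} to the drift $\lambda(s+\cdot)$. By \eqref{varid}, all three choices of $\Delta$ satisfy
\begin{multline*}
\frac1C\Big(t^{1/2}+\frac{\max_{u\le t}|\Lambda(s+u)-\Lambda(s)|^2}{t^\varepsilon V(s,s+t)}\Big)-1\\
\le\Delta(s,t)\le Ct^\varepsilon V(s,s+t)^{1/2}.
\end{multline*}
Let $\gamma>\max\{H,3/4\}$. An increment of $\Lambda$ over a time $u$, raised to the power $4/3$, is at most $u+Cu^{4\gamma/3}$. Since $4\gamma/3>1$, we get $V(s,s+t)\le Ct^{4\gamma/3}$ for $t\ge1$. Thus $\sup_sV(s,s+t)\le t^{4\beta+o(1)}$ and $\sup_s\Delta(s,t)\le t^{2\beta+o(1)}$.

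If $H\le3/4$, the term $t^{1/2}$ is a matching lower bound for every $s$. Let $H>3/4$. By the definition of $H$ and the bound $|\lambda|\le1$, there are $s_n\ge0$ and $t_n\to\infty$ with $|\Lambda(s_n+t_n)-\Lambda(s_n)|\ge t_n^{H-o(1)}$. Then
\begin{equation*}
\Delta(s_n,t_n)\ge t_n^{2H-4H/3-o(1)}=t_n^{2\beta-o(1)},
\end{equation*}
which proves \eqref{exponent}. If $\max_{u\le t}|\Lambda(u)|=t^{H+o(1)}$, the same computation applies with $s=0$ and all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shock}]
Let $\zeta=\max\{1/2,2\gamma/3\}<\gamma$. As in the previous proof, $(1+V(u,t))^{1/2}\le C(1+t-u)^\zeta$. Fix $\varepsilon'>0$ and take $T=t$. By Proposition \ref{local}, each of the two second class particles started at time $u$ is w.o.p.\ within $Ct^{\varepsilon'}(1+t-u)^\zeta$ of its characteristic at time $t$. The distance between the two characteristics is $2(\rho_+-\rho_-)(\Lambda(t)-\Lambda(u))$. The integrand in \eqref{covbound} is therefore negligible when $t-u\ge Ct^{\varepsilon'/(\gamma-\zeta)}$, and it is at most $1$ otherwise. We choose $\varepsilon'=(\gamma-\zeta)\varepsilon$.
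\end{proof}

\end{document}
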